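# The Computational Power of Benenson Automata with Short Cutting Range

Claude

*Autonomous unpublished manuscript*

**Abstract**

A molecular device that diagnoses and treats a disease inside a cell must be built from the few enzymes we have. In the design of Benenson et al., a restriction enzyme repeatedly cuts a DNA molecule under the control of the input. Soloveichik and Winfree proved that such "Benenson automata," with cutting range 9 and logarithmic sticky ends, compute all Boolean functions and efficiently simulate log-depth circuits. We determine how small these resources can be. Over the DNA alphabet, with sticky ends of size $\lceil\log_4 n\rceil+1$, range 2 computes every function of $n$ bits. Range 3 does so with a molecule of asymptotically optimal length $2^n/2$, and range 6 efficiently simulates log-depth circuits. Among automata with logarithmic sticky ends the ranges 2 and 3 are optimal, and the range 6 is optimal unless $\mathrm{AC}^0[6]=\mathrm{NC}^1$. The sticky end size is optimal for infinitely many $n$. With the parameters of the enzyme *Fok*I, we raise the number of inputs on which every function is computable from 3 to 250, and show that it cannot exceed 256.

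## 1 Introduction

A drug that examines its surroundings before acting needs a computer made of molecules. Benenson et al. [4] demonstrated a candidate *in vitro*. Its program is a long DNA *state molecule* ending in a single stranded sticky end. A *rule molecule* with the complementary sticky end binds there and directs a type IIS restriction enzyme to cut a little further along, which exposes a new sticky end. The input controls which rule molecules are available. The output is released if cutting reaches a designated place.

Soloveichik and Winfree [15] abstracted this process and measured it by the sticky end size $S$, the cutting range $D$, and the length $L$ of the state molecule. They proved that $S=O(\log n)$ and $D=O(1)$ suffice for every function of $n$ bits. With $L=poly(n)$, these automata compute exactly the class $\mathrm{NC}^1$ of families with log-depth circuits.

Since $S$ and $D$ are properties of the enzyme, the constants matter. Over an alphabet of size $a$, the construction of [15] has $D=9$ and $S=1+\lceil\log_{a-1}9n\rceil$. If each input may control only one sticky end, their range rises to 17. For *Fok*I, which has $S=4$ and $D=9$, they obtain all functions of three inputs. They suggest that the constants might be reduced, and we know of no later improvement.

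Here we reduce them and prove matching limits. Our starting point is that a cut of exactly $D$ symbols preserves the position modulo $D$. If most sticky ends make this cut, the residues behave like $D$ parallel tracks. A sticky end with a shorter cut merges one track into another. Merging alone cannot permute all $D$ tracks, but it can permute $D-1$ of them using the last as a spare. Barrington's theorem [1] requires permutations of five objects, which explains the threshold at range 6.

Several ingredients come from earlier work. Input-independent cuts of length $D$, and the use of Barrington's theorem in this model, are from [15]. Building maps from elementary merges is the idea of Howie's theorem [9]. Our codewords are run-length limited synchronization codes in the style of Gilbert [8]. The length bound adapts Lupanov's synthesis of depth-3 formulas [11], using a partition of the cube as in Lozhkin [10]. The circuit upper bounds rest on Barrington and Thérien [2].

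The closest analogue of our range 2 construction is due to Bergstra and Middelburg [5], who compute all functions by instruction sequences with jumps of length 2. Their instructions are chosen independently of one another and may accept anywhere. A Benenson automaton has one accepting position, and its consecutive instructions are overlapping pieces of one string.

## 2 Formalization of the Model

We use the model of [15]. Fix an alphabet $\Sigma$ of size $a\ge4$, and call two of its symbols $0$ and $1$. Logarithms without a base are binary.

**Definition 1** *An $(S,D,L)$-Benenson automaton on $n$ inputs is a state string $\sigma\in\Sigma^L$ together with a set of rules $(i,b,\omega,d)$, where $1\le i\le n$, $b\in\{0,1\}$, $\omega\in\Sigma^S$ and $1\le d\le D$. The* sticky end at position $j$ *is the word of length $S$ that follows the first $j$ symbols of $\sigma$, if there is one. On input $x$, the automaton can cut from $j$ to $j+d\le L$ if this word is $\omega$ and some $(i,x_i,\omega,d)$ is a rule. It* computes *$f$ if, for some position $p$, cuts lead from $0$ to $p$ exactly when $f(x)=1$.*

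**Definition 2** *The automaton is* deterministic *if any two rules $(i,b,\omega,d)$ and $(i',b',\omega,d')$ with $d\ne d'$ have $i=i'$ and $b\ne b'$. It is* $s$-sparse *if, for each $i$, at most $s$ words $\omega$ have rules $(i,0,\omega,d)$ and $(i,1,\omega,d')$ with $d\ne d'$.*

Automata are deterministic unless we say otherwise. On a given input, each sticky end then has a single *action*: a cut of some length, or halting. An input-independent cut is given by the two rules $(1,0,\omega,d)$ and $(1,1,\omega,d)$. A sticky end that always cuts $D$ symbols is *neutral*.

Determinism leaves two possibilities for a sticky end. Either it has exactly two rules, of different lengths, selected by one input bit. Or all its rules have the same length, in which case it cuts if a certain clause (an OR of literals, possibly empty) is true and halts otherwise. We call a sticky end *compound* if its action depends on at least two bits. Our constructions use no compound sticky ends, but our lower bounds must allow for them.

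All circuit classes are non-uniform. Circuit depth refers to AND, OR and NOT gates of fan-in at most 2. The class $\mathrm{AC}^0[q]$ is given by polynomial-size, constant-depth circuits that may use unbounded fan-in AND, OR and $\mathrm{MOD}_q$ gates. Parity is the function that accepts inputs of odd weight.

## 3 Characterizing the Power of Each Cutting Range

Write $S^*=\lceil\log_a n\rceil+1$. In Section 4 we prove the following strengthening of Theorem 6 of [15].

**Theorem 3** *For all sufficiently large $n$:*

(a) *Every $f:\{0,1\}^n\to\{0,1\}$ is computed by an automaton with $S=S^*$ and $D=2$.*

(b) *Every such $f$ is computed with $S=S^*$, $D=3$ and $L\le(1+o(1))\,2^n/\log a$.*

(c) *If $f$ has a circuit of depth $C$, it is computed by a 1-sparse automaton with $S=S^*$, $D=6$ and $L=O(4^C\log n)$.*

Section 5 gives the corresponding limits.

**Theorem 4**

(a) *Automata with $S=O(\log n)$ and $D=1$ cannot compute parity for large $n$.*

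(b) *With $S=O(\log n)$ and $D=O(1)$, almost all functions require $L\ge(1-o(1))\,2^n/\log a$. With $S=O(\log n)$ and $D=2$, parity requires $L\ge(1-o(1))\,2^n$.*

(c) *A family computed with $L=poly(n)$ lies in $\mathrm{AC}^0$ if $D\le2$, in $\mathrm{AC}^0[2]$ if $D=3$, and in $\mathrm{AC}^0[6]$ if $D\le5$. This holds for any $S$, and also for nondeterministic automata.*

(d) *For each fixed $D$, there are infinitely many $n$ for which parity requires $S\ge S^*$.*

Let $\mathrm{BA}_D$ be the class of families computed by $(O(\log n),D,poly(n))$-Benenson automata. Corollary 8 of [15] says that the union of these classes is $\mathrm{NC}^1$. We can now locate the individual classes.

**Corollary 5** *We have*
$$\mathrm{BA}_2\subsetneq\mathrm{BA}_3\subsetneq\mathrm{BA}_4\subseteq\mathrm{BA}_5\subseteq\mathrm{BA}_6=\mathrm{BA}_7=\cdots=\mathrm{NC}^1 .$$
*The class $\mathrm{BA}_2$ consists of the families with polynomial-size CNFs. Moreover, $\mathrm{BA}_5\neq\mathrm{NC}^1$ unless $\mathrm{AC}^0[6]=\mathrm{NC}^1$.*

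Finally, we consider a fixed enzyme. Let $N(S,D)$ be the largest $n$ such that every function of $n$ bits is computable with sticky end size $S$ and range $D$.

**Theorem 6**

(a) *If $D\ge3$ and $h=\min(S,\lfloor D/2\rfloor)$, then $N(S,D)\ge a^S-2a^{S-h}-h$. This is achieved by 1-sparse automata.*

(b) *Always $N(S,D)\le a^S$. If $S>D$, then $N(S,D)\le a^S-(a^{S-D}-D^2)/12$.*

Thus, for fixed $D\geq 3$ and large $S$, the fraction of sticky ends that cannot be turned into inputs is $a^{-\Theta(D)}$. For *Fok*I over the DNA alphabet,
$$250\le N(4,9)\le256 .$$

## 4 Simulating Formulas, Branching Programs and Circuits

We first introduce an intermediate model and translate it into state strings (Section 4.1). The three parts of Theorem 3 then become programming problems (Sections 4.2–4.4). A denser translation gives Theorem 6(a) (Section 4.5).

### 4.1 Track Programs

**Definition 7** *A* $D$-track program *moves a token among the tracks $\mathbb Z_D$, starting on track $0$. An instruction is a pair $(t,\theta)$. Its* type *$\theta$ is a function of at most one input bit, with values in $\mathbb Z_D\cup\{\mathrm{halt}\}$. If the token is on track $t$, the instruction moves it to $t+\theta(x)$ or destroys it. A token on any other track is unaffected. The program executes its instructions in order, and accepts if the token finishes on a designated track $t^*$.*

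For a literal $\ell$, we write instructions as "$t\to t'$ if $\ell$" and "halt $t$ if $\ell$". These do nothing when $\ell$ is false. We omit the condition for unconditional instructions. Note that the type of a move records the difference $t'-t$ but not $t$ itself.

Let $S\ge2$ and $\mu\ge1$. A *codeword* is a word of length $S$ that begins and ends with nonzero symbols and does not contain $\mu$ consecutive zeros. By a union bound over the location of such a run, there are at least
$$(a-1)^2a^{S-2}\,(1-Sa^{-\mu}) \tag{1}$$
codewords.

Take a program with instructions $(t_1,\theta_1),\dots,(t_K,\theta_K)$, where $K\geq1$, and assign a distinct codeword to each type that occurs. The codeword for $\theta$ halts if $\theta(x)=\mathrm{halt}$. Otherwise it cuts the unique $d\in\{1,\dots,D\}$ congruent to $\theta(x)$. All other words are neutral.

The state string lists the codewords for $\theta_1,\dots,\theta_K$, with the $k$th starting at a position $j_k\equiv t_k\pmod D$. To arrange this, put fewer than $D$ zeros before the first codeword and between $\mu$ and $\mu+D-1$ zeros in each gap. Put $D$ zeros at the end. Then $L\le(K+1)(S+\mu+D)$.

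No codeword occurs in this string except at the positions $j_k$. Indeed, an occurrence must start and end inside listed codewords, because its end symbols are nonzero. It cannot span a gap, because it contains no $0^\mu$. So it coincides with a listed codeword.

Set $j_0=-1$. We claim that if the token is on track $t$ after $k$ instructions, the automaton reaches the first position greater than $j_k$ that is congruent to $t$. If the token has been destroyed, the automaton halts at or before $j_k$.

This holds for $k=0$. For the inductive step, neutral cuts carry the automaton along its residue class, so it lands on $j_{k+1}$ exactly when $t=t_{k+1}$. If it does, it either halts or cuts to the first later position congruent to $t+\theta_{k+1}(x)$. If it does not, it passes $j_{k+1}$ with its residue unchanged. This proves the claim.

Let $p$ be the position in $(j_K,j_K+D]$ congruent to $t^*$. From any other position in this interval the automaton halts or overshoots $p$. Hence it computes the same function as the program.

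Now take $S=S^*$ and $\mu=\lceil2\log_aS\rceil$. Since $a^{S^*-1}\ge n$ and $(a-1)^2/a\ge9/4$, the quantity (1) is at least $\frac94(1-1/S^*)\,n$. This exceeds $2.2n$ for large $n$. Also $S+\mu+D=(1+o(1))\log_an$ for fixed $D$. We have proved:

**Lemma 8** *A $D$-track program with $K$ instructions and no more types than there are codewords is simulated by an $(S,D,L)$-Benenson automaton with $L\le(K+1)(S+\mu+D)$. The automaton is $s$-sparse if at most $s$ types depend on each bit. For fixed $D$ and large $n$, a program with at most $2.2n$ types is simulated with $S=S^*$ and $L\le(1+o(1))(K+1)\log_an$.*

For the smaller alphabets $a=3$ and $a=2$, the bound (1) gives the same conclusion with $S^*+1$ and $S^*+3$ in place of $S^*$.

### 4.2 Two Tracks

With the token on track 0, a clause $\ell_1\vee\dots\vee\ell_w$ is checked by
$$0\to1;\qquad 1\to0\text{ if }\ell_1;\quad\dots;\quad1\to0\text{ if }\ell_w;\qquad\text{halt }1 .$$
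The token returns to track 0 if the clause is true and is destroyed otherwise. Concatenating these checks and accepting on track 0 gives:

**Lemma 9** *A CNF is computed by a 2-track program of proportional length with at most $2n+2$ types.*

Every function has a CNF, so Lemmas 8 and 9 prove Theorem 3(a).

### 4.3 Three Tracks

To reach the optimal length, almost every instruction must convey about $\log n$ bits of the truth table. We arrange for the choice of a single literal to convey them. Put
$$m=\lceil3\log\log n\rceil,\qquad s=\lfloor\log n-5\log\log n\rfloor,\qquad k=\lceil2\log n\rceil .$$
Partition $\{0,1\}^m$ into $B=\lceil2^m/s\rceil$ blocks of size at most $s$. Let $g_1,\dots,g_q$ be the indicator functions of all nonempty sets contained in a single block. Then $q\le2^{m+s}\le2n/\log^2n$.

Split the input as $x=(u,v,z,w)$, with parts of lengths $m$, $q$, $k$ and $n-m-q-k$. For each $\beta\in\{0,1\}^q$ and each value $\gamma$ of $w$, define the *region*
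$$R_{\beta,\gamma}=\{x:\ w=\gamma\text{ and }v_j=g_j(u)\oplus\beta_j\text{ for all }j\}.$$
These $2^{n-m-k}$ regions partition the cube.

Membership in a region is expressed by a CNF of size $O(q2^mm+n)$. It has unit clauses for $w$, and for each $j$ and each $u_0\in\{0,1\}^m$ it has the clause "$u\ne u_0$ or $v_j=g_j(u_0)\oplus\beta_j$".

Fixing $z=\alpha$ within a region gives a *cell*, whose points are indexed by $u$. The zeros of $f$ in a cell form a union of at most $B$ sets, one from each block. On the cell, $g_j(u)$ equals the literal $v_j\oplus\beta_j$. So each cell has a list of at most $B$ literals in the variables $v$ such that, on that cell, $f(x)=0$ exactly when a listed literal is true.

The program handles the regions in turn. For each region it runs the following steps, starting with the token on track 0.

1. Execute $0\to1$. For each clause of the region's CNF, execute $1\to2$, then "$2\to1$ if $\ell$" for each literal $\ell$ of the clause, then $2\to0$.
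2. For each $\alpha\in\{0,1\}^k$, execute $1\to2$, then "$2\to1$ if $z_i\ne\alpha_i$" for $i=1,\dots,k$. Next execute "halt 2 if $\ell$" for each literal $\ell$ on the cell's list, then $2\to1$.
3. Execute $1\to0$.

After step 1 the token is on track 1 if $x$ is in the region, and on track 0 otherwise. In step 2 it is on track 2 during the halting instructions only if $x$ is in the current cell. It is therefore destroyed exactly when $f(x)=0$, and otherwise finishes on track 0.

Every conditional move has difference $-1$, so there are at most $2n+2q+2$ types. There are $2^{n-m}$ cells, so the number of instructions is at most
$$2^{n-m}(B+k+2)+2^{n-m-k}\,O(q2^mm+n)\ \le\ \frac{2^n}{s}+O\!\left(\frac{2^n}{\log^2n}\right).$$

**Lemma 10** *Every function of $n$ bits has a 3-track program with $(1+o(1))\,2^n/\log n$ instructions and $2n+o(n)$ types.*

Since $\log_an/\log n=1/\log a$, Lemmas 8 and 10 prove Theorem 3(b).

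### 4.4 Branching Programs and Circuits

Suppose the token is on one of the tracks $1,\dots,J$, and track 0 is spare. The cycle $t_1\mapsto t_2\mapsto\dots\mapsto t_c\mapsto t_1$ is carried out by the moves
$$t_c\to0;\quad t_{c-1}\to t_c;\quad\dots;\quad t_1\to t_2;\quad0\to t_1. \tag{2}$$
Any permutation thus takes at most $3J/2$ moves. To carry out an arbitrary map on $\{1,\dots,J\}$, first merge each fiber into one of its members, then permute these members to their images.

A layer of an oblivious width-$J$ branching program applies one of two such maps, according to a single bit $x_i$. We simulate it by conditioning the moves of the first map on $\neg x_i$ and those of the second on $x_i$. An initial move puts the token on the start node. Final moves merge the accepting nodes.

**Lemma 11** *An oblivious branching program of width $J$ and length $K\geq1$ is simulated by a $(J+1)$-track program with $O(JK)$ instructions and $O(Jn)$ types.*

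By Lemma 8, with $S=O(\log n)$ large enough, parity is in $\mathrm{BA}_3$ and $\mathrm{MOD}_3$ is in $\mathrm{BA}_4$.

For circuits we want only one type per input bit. Take $J=5$, and let $\rho$ be the cycle $5\mapsto4\mapsto3\mapsto2\mapsto1\mapsto5$. Its sequence (2) is
$$1\to0;\quad2\to1;\quad3\to2;\quad4\to3;\quad5\to4;\quad0\to5 .$$
All six moves have difference $-1$ in $\mathbb Z_6$. Conditioning them on $x_i$ therefore implements $\rho^{x_i}$ with a single type.

We recall Barrington's recursion [1] in the form we need. For every 5-cycle $\tau$ and every $f$ of depth $C$, the permutation $\tau^{f(x)}$ is a product of fixed permutations and at most $4^C$ factors $\nu^{x_i}$, where each $\nu$ is a 5-cycle.

This is immediate for an input variable. For negation, use $\tau^{\neg g}=\tau(\tau^{-1})^g$. For conjunction, write $\tau=\tau_1\tau_2\tau_1^{-1}\tau_2^{-1}$ with 5-cycles $\tau_1,\tau_2$. This is possible for some 5-cycle $\tau$ by [1], and hence for all by conjugation. Then
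$$\tau^{g\wedge g'}=\tau_1^{\,g}\,\tau_2^{\,g'}\,(\tau_1^{-1})^{g}\,(\tau_2^{-1})^{g'} .$$
Disjunction follows by De Morgan's law.

Every 5-cycle is conjugate to $\rho$. Absorbing the conjugations into the fixed permutations gives
$$\tau^{f(x)}=\pi_0\,\rho^{x_{i_1}}\,\pi_1\cdots\rho^{x_{i_K}}\,\pi_K,\qquad K\le4^C .$$
Each $\pi_j$ takes at most seven unconditional moves. We begin with $0\to1$, carry out this product, and accept on track $\tau(1)\ne1$.

**Lemma 12** *A function of circuit depth $C$ has a 6-track program with at most $13\cdot4^C+8$ instructions. It uses five unconditional types and one type for each input bit.*

Lemmas 8 and 12 prove Theorem 3(c). For *Fok*I, taking $\mu=4$ gives 144 codewords. So this enzyme simulates any depth-$C$ circuit on up to 139 inputs with length $O(4^C)$.

### 4.5 Using Almost Every Sticky End

So far, all sticky ends that overlap a codeword without coinciding with it have been neutral. We can let some of them read inputs, provided we steer the token away from them.

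Let $D\geq3$, $h=\min(S,\lfloor D/2\rfloor)$ and $r=h-1$. Then
$$r\le S-1,\qquad D\ge2r+2,\qquad D\ge r+3 .$$
Let $A$ be the set of words of length $S$ with at most $r$ leading zeros and at most $r$ trailing zeros. Then $|A|\ge a^S-2a^{S-h}+1$. We assign actions as follows.

- Reserve the $h$ words $0^{r-i}1^{S-r}0^i$ of $A$, for $0\le i\le r$. The word $\omega_{\rm step}=0^r1^{S-r}$ always cuts $D-1$. The other reserved words are neutral.
- One further word $\omega_{\rm halt}\in A$ has no rules.
- For each input bit, a further word $\omega_i\in A$ cuts $D$ if $x_i=0$ and $D-1$ if $x_i=1$.
- All remaining words are neutral.

This accommodates $n=a^S-2a^{S-h}-h$ inputs and is 1-sparse.

The state string is a sequence of copies of $\omega_{\rm step}$, $\omega_{\rm halt}$ and the $\omega_i$. Each copy is preceded by at least $S$ zeros, and the last is followed by $S+2D$ zeros. Extra zeros let us place each copy on any track, that is, at any residue modulo $D$.

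Consider a word placed at position $j$. A sticky end that overlaps it overlaps no other placed word. If this sticky end starts before $j-r$, it has more than $r$ leading zeros. If it starts after $j+r$, it has more than $r$ trailing zeros. In both cases it is outside $A$ and hence neutral. So all non-neutral sticky ends lie in the disjoint *zones* $[j-r,j+r]$.

Because $D\ge2r+2$, the zone meets track $j$ only at position $j$, and does not meet track $j+r+1$ at all. A cut of $D$ or $D-1$ from $j$ lands at the first position past the zone on the resulting track. Consequently:

- A copy of $\omega_i$ on track $t$ implements "$t\to t-1$ if $x_i$", and a copy of $\omega_{\rm halt}$ implements "halt $t$", *provided the token is on track $t$ or $t+r+1$*.
- A copy of $\omega_{\rm step}$ on track $t$ implements $t\to t-1$ wherever the token is. The sticky ends at $j+1,\dots,j+r$ are the neutral reserved words, and those at $j-r,\dots,j-1$ have more than $r$ leading zeros.

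We check a CNF one clause at a time. We maintain distinct tracks $U$ and $V$, with the token on $V$ if the current clause has been satisfied so far, and on $U$ otherwise.

A step on $V$ lowers the offset $V-U\in\{1,\dots,D-1\}$ by one, and a step on $U$ raises it by one. So we can always make $V=U+r+1$ without merging the two tracks. To process a literal in $x_i$, do this and then place $\omega_i$ on $U$. The token is now on one of $V$, $U$ and $U-1$, which are distinct because $r+1\le D-2$.

For the literal $x_i$, apply steps to the tracks $U-1,U-2,\dots,V+1$ in order. This merges $U-1$ into $V$ and leaves $U$ alone.

For the literal $\neg x_i$, apply steps to $V,V-1,\dots,U+1$ in order. This merges $V$ into $U$ and leaves $U-1$ alone. Then rename $U$ as $V$, and $U-1$ as $U$.

At the end of the clause, restore the offset $r+1$ and place $\omega_{\rm halt}$ on $U$. The surviving track $V$ serves as $U$ for the next clause, and any other track serves as the new $V$. After the last clause, let $p$ be the first position past the last zone on the surviving track. The automaton reaches $p$ if all clauses hold, and halts earlier otherwise.

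**Lemma 13** *For $D\ge3$, every function of $a^S-2a^{S-h}-h$ bits is computed by a 1-sparse automaton whose only cut lengths are $D$ and $D-1$.*

This proves Theorem 6(a).

## 5 Shallow Circuits and Other Limits on Benenson Automata

### 5.1 Ranges Below Six

We use the following theorem of Barrington and Thérien [2]. For the form with a specified modulus, see Straubing [16]. A subgroup of a monoid is any subset forming a group under its operation, whatever its identity element.

**Lemma 14 ([2,16])** *Let $M$ be a fixed finite monoid whose subgroups are all solvable and have order dividing a power of $q$. Then the product of a sequence of elements of $M$ is computable in $\mathrm{AC}^0[q]$. If all subgroups are trivial, it is computable in $\mathrm{AC}^0$.*

Consider maps on the subsets of $\mathbb Z_D$ that preserve unions and fix the empty set. Call such a map *elementary* if it fixes all singletons with at most one exception. Let $M_D$ be the monoid generated by the elementary maps.

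**Lemma 15** *For $D\ge2$, every subgroup of $M_D$ embeds in a direct product of copies of the symmetric group on $D-1$ points.*

To derive Theorem 4(c), take a possibly nondeterministic automaton with accepting position $p$. For $j<p$, let $\phi_{j,x}$ be the elementary map that sends $\{j\bmod D\}$ to the set of residues of the positions to which one can cut from $j$ on input $x$. Put $X_0=\{0\}$ and $X_{j+1}=\phi_{j,x}(X_j)$.

By induction, $X_j$ consists of the residues of those positions in $[j,j+D-1]$ that either equal $0$ or are reached by a cut from a reachable position below $j$. So the automaton accepts exactly when $p\bmod D\in X_p$.

Each $\phi_{j,x}$ is specified by $D$ ORs of literals, and it remains to multiply $p\le L$ elements of $M_D$. By Lemma 15, the subgroups of $M_D$ are trivial for $D=2$ and are 2-groups for $D=3$. For $D=4,5$ they are solvable, with order dividing a power of 6. Lemma 14 now gives Theorem 4(c).

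*Proof of Lemma 15.* We follow the usual analysis of groups of Boolean matrices (cf. [12]). Let $G$ be a subgroup with identity $e$, and let $\Lambda$ be the image of $e$. The family $\Lambda$ is closed under unions. Since $g=ege$ for each $g\in G$, the group acts faithfully on $\Lambda$ by union-preserving bijections.

Let $I$ consist of the nonempty members of $\Lambda$ that are not unions of smaller members. The group permutes $I$. This action is faithful because every member of $\Lambda$ is a union of members of $I$. Every $X\in\Lambda$ satisfies
$$X=\bigcup_{t\in X}e(\{t\}), \tag{3}$$
so each member of $I$ has the form $e(\{t\})$. Thus $|I|\le D$, and it suffices to exclude an orbit of size $D$.

Suppose there is one. Then the $D$ sets $e(\{t\})$ are distinct and nonempty. None properly contains another, since $X\subsetneq g(X)$ is impossible for an inclusion-preserving bijection $g$ of finite order. Applying (3) to $X=e(\{t\})$ now forces $X=\{t\}$. So $e$ is the identity map, and every $g\in G$ is a bijection on all subsets.

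When such a $g$ is written as a product of elementary maps, each factor must be a bijection. A union-preserving bijection permutes the singletons, so an elementary bijection is the identity. Hence $G$ is trivial, which contradicts the existence of an orbit of size $D\ge2$. ∎

### 5.2 The Length of the State String

With range 1, the automaton must pass through every position below $p$. It therefore computes either the constant 0 or a conjunction of at most $a^S$ clauses, one for each distinct sticky end it meets. A CNF for parity needs $2^{n-1}$ clauses, which proves Theorem 4(a).

The first half of Theorem 4(b) is the standard counting argument. There are at most $2^{2nDa^S}=2^{poly(n)}$ rule sets, at most $a^{L+1}$ strings of length up to $L$, and at most $L+1$ choices of $p$. For fixed $\varepsilon>0$ and $L\le(1-\varepsilon)2^n/\log a$, the product of these numbers is $o(2^{2^n})$.

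The second half follows from the next lemma, because $a^S=poly(n)$.

**Lemma 16** *A function computed by an $(S,2,L)$-Benenson automaton has a CNF with $O(L^2)$ clauses. If the function is parity and $n\ge10$, then $L\ge2^n-2a^S2^{2n/3}-3$.*

*Proof.* Describe the action at each position $j<p$ by two conditions. The first, $H_j$, is a conjunction of literals or the constant false. The second, $\ell_j$, is a literal or a constant. The automaton halts at $j$ if $H_j$ holds. Otherwise it cuts 1 if $\ell_j$ holds, and 2 if not. The classification in Section 2 provides such a description, with $H_j$ determined by the sticky end at $j$. At a position with no sticky end, $H_j$ is the empty conjunction.

The *free run* on $x$ follows the $\ell_j$ and ignores halting. Set $\ell_{-1}=\text{true}$. Whenever $\ell_i$ is true, the free run visits $i+1$: it either cuts there from $i$ or jumps over $i$. So it visits $j$ exactly when the last $i<j$ with $\ell_i$ true has $j-i$ odd. (This is the decision-list structure familiar from width-two branching programs [6].)

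Let $K_j$ be the set of inputs that satisfy $H_j$ and whose free run visits $j$. Let $K'$ be the set of inputs whose free run misses $p$. The rejected inputs are exactly $K'\cup\bigcup_{j<p}K_j$. Each of these sets is a union of at most $p+1$ subcubes, one for each possible $i$. This gives the CNF.

Now suppose the function is parity, so no two rejected inputs differ in exactly one bit. Take $x\in K_j$, and let $i(x)$ be the last index below $j$ whose condition $\ell_i$ is true on $x$. Every variable outside $H_j$ occurs among $\ell_{i(x)},\dots,\ell_{j-1}$, since otherwise flipping it would give another point of $K_j$. We draw two consequences.

First, $|K_j|\le1$. Suppose $x,x'\in K_j$ with $i(x)\le i(x')$. The two inputs agree on the variables of $H_j$ and of $\ell_{i(x')+1},\dots,\ell_{j-1}$. These are all the variables but at most one, so $x=x'$. The same argument gives $|K'|\le1$.

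Second, take a variable outside $H_j$ whose last occurrence before $j$ is at an index $\lambda>i(x)$. Flipping it makes $\ell_\lambda$ the last true condition. The new input is not in $K_j$, so $\lambda\equiv j\pmod2$. Thus if $K_j\ne\emptyset$, all but at most one of the variables outside $H_j$ have their last occurrence before $j$ at an index congruent to $j$ modulo 2.

Suppose $K_j$ and $K_{j+1}$ are both nonempty. A variable outside $H_j$, $H_{j+1}$ and $\ell_j$ has the same last occurrence before $j$ as before $j+1$. It must therefore be the exception for one of the two positions, so there are at most two such variables. Writing $|H|$ for the number of variables in $H$, we get
$$n\le|H_j|+|H_{j+1}|+3 .$$

For $n\ge10$, the positions with $K_j\ne\emptyset$ and $|H_j|\le n/3$ are therefore pairwise nonadjacent. They reject at most $(L+1)/2$ inputs in total. The positions with $|H_j|>n/3$ involve at most $a^S$ distinct conjunctions, and so reject at most $a^S2^{2n/3}$ inputs. Therefore
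$$2^{n-1}\le(L+1)/2+a^S2^{2n/3}+1 .\qquad∎$$

We can now assemble Corollary 5. The equalities with $\mathrm{NC}^1$ follow from Theorem 3(c) and Theorem 7 of [15]. The description of $\mathrm{BA}_2$ follows from Lemmas 8, 9 and 16. The strict inclusions follow from Lemma 11 and Theorem 4(c), since parity is not in $\mathrm{AC}^0$ [7] and $\mathrm{MOD}_3$ is not in $\mathrm{AC}^0[2]$ [13,14]. The statement about $\mathrm{BA}_5$ follows from Theorem 4(c).

### 5.3 The Number of Inputs

One compound sticky end can read every input bit, so even the bound $n\le a^S$ needs an argument.

**Lemma 17** *If an $(S,D,L)$-Benenson automaton computes parity on $n\ge4$ bits, then $n\le a^S$. If also $S>D$, then $n\le a^S-(a^{S-D}-D^2)/12$.*

This proves Theorem 6(b). It also proves Theorem 4(d): for fixed $D$ and $n=a^m$ with $m$ large, the first inequality excludes $S<m$ and the second excludes $S=m$.

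*Proof.* Put $k=a^S-n$, and let $c$ be the number of compound words in $\Sigma^S$. We first bound $c$ and remove these words.

Let $x$ be accepted. Flipping any one bit must change the action of some sticky end visited before $p$. A non-compound sticky end responds in this way to at most one bit. A visited compound sticky end has a true clause, so it responds to one bit if exactly one of its literals is true, and to none otherwise.

Choose $x$ uniformly among the accepted inputs. A clause on $w$ variables has exactly one true literal with probability $w/2^w\le1/2$ when $2\le w<n$. When $w=n$, the probability is at most $n/2^{n-1}\le1/2$. Taking expectations gives $n\le(a^S-c)+c/2$. Hence $k\ge0$ and $c\le2k$.

Go through the compound words one at a time. If the clause of a word still has an unfixed variable, fix that variable so as to satisfy the clause. This fixes at most $c$ variables and makes the action of every compound word constant. The automaton now computes parity, or its negation, on $n'\ge a^S-3k$ variables, and each word reads at most one of them.

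Call a word *private* if it reads a variable that no other word reads. Every remaining variable is read by some word, so there are at least $2n'-a^S\ge a^S-6k$ private words. At most $6k$ words are therefore non-private.

Assume $S>D$. For $1\le d\le D$, call $\nu$ a *$d$-predecessor* of $\omega$ if the last $S-d$ symbols of $\nu$ are the first $S-d$ symbols of $\omega$. Each word is a predecessor of at most $a+\dots+a^D$ words.

Call $\omega$ *exceptional* if some word is both a $d$-predecessor and a $d'$-predecessor of $\omega$, with $d<d'$. In that case the first $S-d$ symbols of $\omega$ have period $d'-d$. So $\omega$ is determined by its first $d'-d$ and last $d$ symbols. There are thus at most $\binom D2a^D$ exceptional words.

We claim that a private, non-exceptional word $\omega$, other than the sticky end at position 0, has a non-private predecessor. Suppose instead that all its predecessors are private. Each predecessor $\nu$ is a $d$-predecessor for exactly one $d$, and has two different actions selected by its own variable. Set that variable so that $\nu$ does not cut $d$ symbols. These choices do not conflict, because the variables are distinct. Set the other variables arbitrarily.

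On this input no cut exposes $\omega$. Flipping the variable that only $\omega$ reads then leaves the computation unchanged, which is impossible for parity. This proves the claim.

Every word is thus non-private, a successor of a non-private word, exceptional, or initial. Counting gives
$$a^S\le6k(1+a+\dots+a^D)+\binom D2a^D+1\le(12k+D^2)\,a^D .$$
Hence $k\ge(a^{S-D}-D^2)/12$. ∎

## 6 Discussion

With logarithmic sticky ends, the cutting range of a Benenson automaton has three thresholds. Range 2 is the first that computes every function. Range 3 is the first that does so at the information-theoretic length, which for DNA is one base for every two entries of the truth table. Range 6 captures all of $\mathrm{NC}^1$ efficiently, so no larger constant range gives more at polynomial length.

Only the optimality of the last threshold is conditional, and only against ranges 4 and 5. By Lemma 11, an unconditional proof would separate polynomial-length oblivious branching programs of width 4 from $\mathrm{NC}^1$. We also leave open whether $\mathrm{BA}_4=\mathrm{BA}_5$, and where $N(4,9)$ lies between 250 and 256.

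Our results concern the error-free model, which ignores unwanted hybridization between sticky ends and stray recognition sites in the state molecule. Very short cuts may also be unavailable in practice, although the *Fok*I construction of Section 4.5 uses only cuts of 8 and 9 bases. That construction uses nearly every sticky end, so it leaves no margin against mismatched binding. It would be useful to know how many inputs remain when sticky ends with different actions must differ in several bases.

## References

[1] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38 (1989) 150–164.

[2] D. A. M. Barrington, D. Thérien. Finite monoids and the fine structure of NC¹. *J. ACM* 35 (1988) 941–952.

[3] Y. Benenson, T. Paz-Elizur, R. Adar, E. Keinan, Z. Livneh, E. Shapiro. Programmable and autonomous computing machine made of biomolecules. *Nature* 414 (2001) 430–434. (The precursor of [4].)

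[4] Y. Benenson, B. Gil, U. Ben-Dor, R. Adar, E. Shapiro. An autonomous molecular computer for logical control of gene expression. *Nature* 429 (2004) 423–429.

[5] J. A. Bergstra, C. A. Middelburg. Instruction sequence based non-uniform complexity classes. arXiv:1301.3297 (2013).

[6] A. Borodin, D. Dolev, F. E. Fich, W. Paul. Bounds for width two branching programs. *Proc. 15th STOC* (1983) 87–93.

[7] M. Furst, J. B. Saxe, M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Math. Systems Theory* 17 (1984) 13–27.

[8] E. N. Gilbert. Synchronization of binary messages. *IRE Trans. Inform. Theory* 6 (1960) 470–477.

[9] J. M. Howie. The subsemigroup generated by the idempotents of a full transformation semigroup. *J. London Math. Soc.* 41 (1966) 707–716.

[10] S. A. Lozhkin. *Lectures on the Foundations of Cybernetics* (in Russian). Moscow State University, 2004.

[11] O. B. Lupanov. On the realization of functions of logical algebra by formulas of bounded depth in the basis &, ∨, ¬ (in Russian). *Problemy Kibernetiki* 6 (1961) 5–14.

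[12] J. S. Montague, R. J. Plemmons. Maximal subgroups of the semigroup of relations. *J. Algebra* 13 (1969) 575–587.

[13] A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. *Math. Notes* 41 (1987) 333–338.

[14] R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. *Proc. 19th STOC* (1987) 77–82.

[15] D. Soloveichik, E. Winfree. The computational power of Benenson automata. *Theoret. Comput. Sci.* 344 (2005) 279–297. Statement numbers refer to the preprint arXiv:cs/0412097.

[16] H. Straubing. *Finite Automata, Formal Logic, and Circuit Complexity*. Birkhäuser, 1994.
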